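\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\dist}{\stackrel{\rm d}{=}}
\newcommand{\cdist}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\asto}{\stackrel{\rm a.s.}{\longrightarrow}}
\renewcommand{\tilde}{\widetilde}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf A short proof of the Hirayama--Yano theorem\\
on extremal solutions of stochastic equations\\ in compact groups}

\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Hirayama and Yano described the extremal solutions of
$\eta_k=\xi_k\eta_{k-1}$, $k\le0$, in a compact group by means of centered
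infinite products of the noise. A short proof of their theorem is given, in
which the centering sequence is a sample path of the solution itself. It rests
on reverse martingale convergence. The results on infinite convolutions and on
transitivity which enter the original proof are not used, and are recovered as
corollaries.
\end{abstract}

\noindent
{\footnotesize Keywords and phrases: Tsirelson's equation, extremal solution,
reverse martingale, infinite convolution.}\\
{\footnotesize AMS subject classifications: Primary 60J05; secondary 60B15,
60J50.}

\section{Introduction}

Let $(\xi_k:k\in-\bN)$, where $\bN=\{0,1,2,\ldots\}$, be independent random
variables in a compact group $G$. This paper concerns the equation
\begin{align}
\eta_k=\xi_k\eta_{k-1},\quad k\in-\bN, \label{eq:SE}
\end{align}
for an unknown $G$-valued process $(\eta_k)$. With
$\xi_{k,l}=\xi_k\xi_{k-1}\cdots\xi_l$, it gives
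\begin{align}
\eta_k=\xi_{k,l}\,\eta_{l-1},\quad l\le k. \label{eq:iter}
\end{align}
The main theorem of Hirayama and Yano \cite{HY} says that, for an extremal
solution, the random factor $\eta_{l-1}$ may be replaced by a constant
$\alpha_l$ as $l\to-\infty$. The products $\xi_{k,l}\alpha_l$ then converge to
$\eta_k$ in law, and almost surely modulo a compact subgroup $H$. Their proof
obtains $(\alpha_l)$ and $H$ from two theorems of Csisz\'ar \cite{Csi},
constructs one extremal solution from these data, and reaches the others
through a coupling theorem of Akahori, Uenishi and Yano \cite{AUY}.

Our aim is to prove the full theorem without these steps. We start from the
given extremal solution and take for $(\alpha_l)$ {\em one of its own sample
paths}. By reverse martingale convergence, almost every path centers the
products, and always with the same limit laws. Two paths can therefore differ
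asymptotically only by elements which fix these laws. Those elements form the
group $H$, and both limit statements involving $H$ follow at once.

Section \ref{sec:main} contains the definitions and the statements. Section
\ref{sec:lemmas} gives the two lemmas we need. Section \ref{sec:earlier}
discusses earlier work and what we borrow from it. The proofs of the results of
Section \ref{sec:main} are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Notations and terminology}

The group $G$ is compact and Hausdorff with a countable basis, hence
metrizable, and $e$ is its unit. For a compact subgroup $H$, we write
$\omega_H$ for its normalized Haar measure and $G/H$ for the space of left
cosets with the quotient topology. Convergence of laws is weak convergence, and
$\nu(f)=\int f\,d\nu$. Since continuous functions on $G$ are uniformly
continuous, $\delta_a*\nu*\delta_b$ is jointly continuous in $(a,\nu,b)$. All
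limits in $l$ are taken as $l\to-\infty$. An {\em accumulation point} of a
sequence is the limit of a subsequence.

Fix probability laws $\mu=(\mu_k:k\in-\bN)$ on $G$ and put
$\mu_{k,l}=\mu_k*\mu_{k-1}*\cdots*\mu_l$. For a process $(\eta_k)$, put
$\cF^\eta_k=\sigma(\eta_m:m\le k)$ and
$\cF^\eta_{-\infty}=\bigcap_k\cF^\eta_k$. A {\em solution} is a pair
$\{(\eta_k),(\xi_k)\}$ which satisfies \eqref{eq:SE} a.s.\ and in which each
$\xi_k$ has law $\mu_k$ and is independent of $\cF^\eta_{k-1}$. Its {\em
marginals} are the laws of the $\eta_k$. The laws on $G^{-\bN}$ of all such
processes $(\eta_k)$ form a convex set $\sP_\mu$. A solution is {\em extremal}
if the law of $(\eta_k)$ is an extremal point of $\sP_\mu$.

\subsection{Basic facts}\label{sec:basic}

We use three standard consequences of the definitions (see \cite{Y,AUY}), which
we recall with their proofs.

{\bf 1).} {\em The marginals determine the law of a solution.} Since
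$\xi_j=\eta_j\eta_{j-1}^{-1}$ a.s., the noise is a function of $(\eta_k)$, and
$\cF^\eta_{l-1},\xi_l,\ldots,\xi_0$ are independent. By \eqref{eq:iter}, the
law of $\eta_{l-1}$ thus determines that of $(\eta_{l-1},\ldots,\eta_0)$. For
the same reason,
\begin{align}
E[f(\eta_k)\mid\cF^\eta_{l-1}]=(\mu_{k,l}*\delta_{\eta_{l-1}})(f)
\quad\text{a.s.},\qquad f\in C(G),\ l\le k. \label{eq:Markov}
\end{align}

{\bf 2).} {\em If $\{(\eta_k),(\xi_k)\}$ is a solution and $g\in G$, then so is
$\{(\eta_kg),(\xi_k)\}$.} Indeed, both \eqref{eq:SE} and the filtration are
preserved.

{\bf 3).} {\em For an extremal solution, $\cF^\eta_{-\infty}$ is trivial.} An
event $A\in\cF^\eta_{-\infty}$ belongs to every $\cF^\eta_{k-1}$, so if
$P(A)>0$, any solution remains a solution under $P(\cdot\mid A)$. If
$0<P(A)<1$, the law of $(\eta_k)$ is then a proper mixture of its laws given $A$
and given $A^c$. These lie in $\sP_\mu$, and they differ because
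$A\in\cF^\eta_0$.

\subsection{Extremal solutions}

Parts (i) and (ii) below are Theorem 2.2 of \cite{HY}. Part (iii) records the
choices made in our proof.

\begin{Thm}\label{thm:main}
Let $\{(\eta^0_k),(\xi_k)\}$ be an extremal solution with marginals
$(\lambda_k)$.

\noindent{\rm (i)} There are a deterministic sequence $(\alpha_l)$ in $G$ and a
compact subgroup $H$ with the following properties:
\begin{itemize}
\item[{\bf (E1)}] $\xi_{k,l}\alpha_l\cdist\eta^0_k$ for every $k$;
\item[{\bf (E2)}] $\alpha_l^{-1}\eta^0_{l-1}\cdist U_H$, where $U_H$ has law
$\omega_H$;
\item[{\bf (E3)}] $(\eta^0_kh)\dist(\eta^0_k)$ as processes, for every
$h\in H$;
\item[{\bf (E4)}] $\xi_{k,l}\alpha_lH\asto\eta^0_kH$ in $G/H$ for every $k$.
\end{itemize}
{\rm (ii)} Let $(\alpha_l)$ and $H$ be any such data, and let an extremal
solution $\{(\tilde\eta^0_k),(\tilde\xi_k)\}$ satisfy {\bf (E1)}--{\bf (E4)}
with $(\tilde\alpha_l)$ and $\tilde H$. Then every accumulation point $g$ of
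$(\alpha_l^{-1}\tilde\alpha_l)$ satisfies
\[
(\tilde\eta^0_k)\dist(\eta^0_kg),\qquad \tilde H=g^{-1}Hg .
\]
{\rm (iii)} For almost every sample point $w$, the sequence
$\alpha_l=\eta^0_{l-1}(w)$ satisfies {\bf (E1)}. Every sequence which satisfies
{\bf (E1)} also satisfies {\bf (E2)}--{\bf (E4)} with
\begin{align}
H=\{h\in G:\lambda_k*\delta_h=\lambda_k\text{ for all }k\}. \label{eq:H}
\end{align}
\end{Thm}

The theorem gives back the Kloss--Tortrat--Csisz\'ar principle for compact
groups (compare \cite[Thm.~2.1]{HY}) and the transitivity theorem
\cite[Thm.~1.3]{AUY}.

\begin{Cor}\label{cor:KTC}
{\rm (i)} There is a sequence $(\alpha_l)$ in $G$ such that
$\mu_{k,l}*\delta_{\alpha_l}$ converges for every $k$.

\noindent{\rm (ii)} Take any such sequence, call the limits $\lambda_k$, and
define $H$ by \eqref{eq:H}. Then $(\lambda_k)$ are the marginals of an extremal
solution, and $\delta_{\alpha_l^{-1}}*\lambda_{l-1}\to\omega_H$. If the $\xi_k$
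are independent with laws $\mu_k$, then $\xi_{k,l}\alpha_lH$ converges a.s.\
for every $k$.

\noindent{\rm (iii)} Any two extremal solutions are, in law, right translates of
each other.
\end{Cor}

\subsection{Complementation formula}

The same method yields the factorization of an arbitrary solution found in
\cite[Thm.~2.8]{HY}. Take $(\alpha_l)$, $(\lambda_k)$ and $H$ as in Corollary
\ref{cor:KTC}, and let $s:G/H\to G$ be any Borel section.

\begin{Cor}\label{cor:compl}
For any solution $\{(\eta_k),(\xi_k)\}$ and any $k$, the limits in
\[
\phi_k=s\Big(\lim_l\xi_{k,l}\alpha_lH\Big),\qquad
V=s\Big(\lim_l\eta_l^{-1}\phi_lH\Big)^{-1}
\]
exist a.s. Define $U_k$ by $\eta_k=\phi_kU_kV$. Then $U_k$ has law $\omega_H$,
the $\sigma$-fields $\sigma(U_k)$, $\sigma(V)$ and $\cF^\xi_0$ are independent,
and, up to null sets,
\begin{align}
\cF^\eta_k=\sigma(U_k)\vee\sigma(V)\vee\cF^\xi_k,\qquad
\cF^\eta_{-\infty}=\sigma(V). \label{eq:compl}
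\end{align}
\end{Cor}

\section{Two lemmas on centering sequences}\label{sec:lemmas}

Call a sequence $(a_l)$ in $G$ a {\em centering with limits $(\nu_k)$} if
$\mu_{k,l}*\delta_{a_l}\to\nu_k$ for every $k$. Thus {\bf (E1)} says that
$(\alpha_l)$ is a centering with limits $(\lambda_k)$. The first lemma produces
centerings, and the second compares them.

\begin{Lem}\label{lem:path}
Let $\{(\eta_k),(\xi_k)\}$ be a solution, and let $\Lambda_k$ be the
conditional law of $\eta_k$ given $\cF^\eta_{-\infty}$. Almost surely,
$(\eta_{l-1})_l$ is a centering with limits $(\Lambda_k)$. If the solution is
extremal, these limits are a.s.\ its marginals.
\end{Lem}

\begin{proof}
By \eqref{eq:Markov} and the reverse martingale convergence theorem,
\[
(\mu_{k,l}*\delta_{\eta_{l-1}})(f)=E[f(\eta_k)\mid\cF^\eta_{l-1}]
\asto E[f(\eta_k)\mid\cF^\eta_{-\infty}]=\Lambda_k(f).
\]
Outside a single null set, this holds for all $k$ and all $f$ in a countable
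dense subset of $C(G)$, which gives weak convergence. The last assertion
follows from {\bf 3)}.
\end{proof}

\begin{Lem}\label{lem:compare}
Let $(a_l)$ and $(b_l)$ be centerings with limits $(\nu_k)$ and $(\nu'_k)$. If
$g$ is an accumulation point of $(a_l^{-1}b_l)$, then $\nu'_k=\nu_k*\delta_g$
for all $k$.
\end{Lem}

\begin{proof}
Pass to the limit in
$\mu_{k,l}*\delta_{b_l}=(\mu_{k,l}*\delta_{a_l})*\delta_{a_l^{-1}b_l}$
along a subsequence on which $a_l^{-1}b_l\to g$.
\end{proof}

\section{Earlier work}\label{sec:earlier}

Equation \eqref{eq:SE} on the circle underlies Tsirelson's example \cite{Ts} of
a stochastic differential equation without strong solutions. Yor \cite{Y}
treated the circle with arbitrary noise, and Akahori, Uenishi and Yano
\cite{AUY} treated compact groups. See \cite{YY} for a survey.

\subsection{The proof of Hirayama--Yano}

The only earlier proof of Theorem \ref{thm:main} known to us is that of
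\cite{HY}. It uses five results:
\begin{itemize}
\item[(a)] the existence of a centering \cite[Thm.~3.1]{Csi}, a principle due
to Kloss \cite{K}, Tortrat \cite{T} and Csisz\'ar;
\item[(b)] the theorem that products which converge in law converge a.s.\
modulo a compact subgroup, whose Haar measure is the limit law of the tails
\cite[Thm.~3.2]{Csi};
\item[(c)] a criterion for extremality \cite[Thm.~2.4]{HY};
\item[(d)] the construction of a solution from a measurable section of $G/H$
and an extra Haar variable \cite[Thm.~2.7]{HY}, which identifies the limit in
{\bf (E4)};
\item[(e)] the transitivity of $G$ on extremal solutions \cite[Thm.~1.3]{AUY},
proved by a Yamada--Watanabe coupling. Its extension to projective systems of
groups by Evans and Gordeeva \cite{EG} uses the same coupling.
\end{itemize}
Of these, (a), (b) and (e) are quoted in \cite{HY} without proof. Our proof of
Theorem \ref{thm:main} uses none of the five.

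\subsection{Sources of the present argument}

Neither lemma of Section \ref{sec:lemmas} is new by itself. Lemma
\ref{lem:path} is the classical approximation of an extremal entrance law by
transition probabilities along a typical path. It belongs to Dynkin's boundary
theory \cite{D} and to Vershik's ergodic method (see, e.g., \cite{VM}). Reverse
martingales are also applied to this type of equation, through group
representations, in \cite{EG}. Lemma \ref{lem:compare} is the computation with
which \cite{HY} compares two deterministic centerings, and our proof of part
(ii) of Theorem \ref{thm:main} is theirs. The group \eqref{eq:H} is the
isotropy group of \cite{AUY}. In \cite[Cor.~2.5]{HY} it is identified with
Csisz\'ar's subgroup as a consequence of the main theorem.

What we add is the application of Lemma \ref{lem:compare} to two sample paths
of one solution. This step replaces (a)--(e).

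\section{Proofs of main results}\label{sec:proofs}

\subsection{Characterization of extremal solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) and (iii). Define $H$ by \eqref{eq:H}. It is a closed, hence compact,
subgroup, and {\bf (E3)} holds by {\bf 1)} and {\bf 2)}. By Lemma
\ref{lem:path}, for almost every $w$ the sequence $(\eta^0_{l-1}(w))_l$ is a
centering with limits $(\lambda_k)$. Fix one of these sequences, or any other
centering with these limits, and call it $(\alpha_l)$. This gives {\bf (E1)}.

Put $X_l=\alpha_l^{-1}\eta^0_{l-1}$. Almost surely, $(\alpha_l)$ and
$(\eta^0_{l-1})$ are centerings with the same limits, so by Lemma
\ref{lem:compare} every accumulation point of $(X_l)$ lies in $H$. As $G$ is
compact, it follows that
\begin{align}
F(X_l)\asto F(e)\quad
\text{for every continuous map $F$ on $G$ which is constant on $H$.}
\label{eq:key}
\end{align}

First take $F(x)=x^{-1}H\in G/H$. By \eqref{eq:iter},
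\[
\xi_{k,l}\alpha_lH=\eta^0_kX_l^{-1}H\asto\eta^0_kH,
\]
which is {\bf (E4)}. Next take $F(x)=\int_Hf(xh)\,\omega_H(dh)$ with
$f\in C(G)$. Since $X_lh\dist X_l$ for every $h\in H$, Fubini's theorem and
bounded convergence give
\[
E[f(X_l)]=E[F(X_l)]\longrightarrow F(e)=\omega_H(f),
\]
which is {\bf (E2)}.

(ii). Let $g_l=\alpha_l^{-1}\tilde\alpha_l$ tend to $g$ along a subsequence. By
{\bf (E1)} and Lemma \ref{lem:compare}, each $\tilde\eta^0_k$ has law
$\lambda_k*\delta_g$. Hence $(\tilde\eta^0_k)\dist(\eta^0_kg)$ by {\bf 1)} and
{\bf 2)}. In particular,
\[
\tilde\alpha_l^{-1}\tilde\eta^0_{l-1}\dist
g_l^{-1}\,(\alpha_l^{-1}\eta^0_{l-1})\,g .
\]
Along the subsequence, {\bf (E2)} for the two solutions gives
$\omega_{\tilde H}=\delta_{g^{-1}}*\omega_H*\delta_g$. Taking supports, we
obtain $\tilde H=g^{-1}Hg$.
\end{proof}

The main theorem is now proved. The rest of this section derives its
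consequences.

\subsection{Infinite products}

\begin{proof}[Proof of Corollary \ref{cor:KTC}]
(i). Since $\mu_k*\omega_G=\omega_G$, Kolmogorov's extension theorem gives a
solution with all marginals equal to $\omega_G$. The set $\sP_\mu$ is closed,
hence compact, because it is defined by the identities
\[
E[f(\eta_k\eta_{k-1}^{-1})\,\Phi(\eta_{k-1},\ldots,\eta_l)]
=\mu_k(f)\,E[\Phi(\eta_{k-1},\ldots,\eta_l)]
\]
for $l<k$ and continuous $f$ and $\Phi$. By the Krein--Milman theorem there is
an extremal solution $\{(\eta^0_k),(\xi_k)\}$, and {\bf (E1)} for this solution
proves (i).

(ii). By Lemma \ref{lem:compare}, the limits of any centering are the marginals
of $(\eta^0_kg)$ for some $g\in G$. This solution is extremal, since right
translation is an affine bijection of $\sP_\mu$. Apply Theorem
\ref{thm:main}~(iii) to it, and note that the a.s.\ convergence of
$\xi_{k,l}\alpha_lH$ depends only on the law of the noise.

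(iii). Apply Theorem \ref{thm:main}~(i) to both solutions, and then Theorem
\ref{thm:main}~(ii). An accumulation point $g$ exists by compactness.
\end{proof}

\subsection{Complementation formula}

\begin{proof}[Proof of Corollary \ref{cor:compl}]
Put $X_l=\alpha_l^{-1}\eta_{l-1}$. By Lemmas \ref{lem:path} and
\ref{lem:compare}, almost surely every accumulation point $g$ of $(X_l)$
satisfies $\Lambda_k=\lambda_k*\delta_g$ for all $k$. By \eqref{eq:H}, these
equations determine the coset $Hg$. Hence $X_l^{-1}H$ converges a.s. For the
moment define $V=s(\lim_lX_l^{-1}H)^{-1}$. Then $V$ is
$\cF^\eta_{-\infty}$-measurable and lies in $Hg$, so that
$\Lambda_k=\lambda_k*\delta_V$.

Put $\eta^0_k=\eta_kV^{-1}$. For every $A\in\cF^\eta_{-\infty}$ with $P(A)>0$,
the pair $\{(\eta^0_k),(\xi_k)\}$ is a solution under $P(\cdot\mid A)$ with
marginals $(\lambda_k)$. By {\bf 1)}, its law does not depend on $A$. It is
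therefore independent of $\cF^\eta_{-\infty}$, and it is extremal by Corollary
\ref{cor:KTC}~(ii). Now {\bf (E4)} gives $\phi_k=s(\eta^0_kH)$, so that
$U_k=\phi_k^{-1}\eta^0_k\in H$. Thus $\eta_l^{-1}\phi_lH=V^{-1}H$ for all $l$,
and our $V$ is the one in the statement.

Replacing $(\eta^0_j)$ by $(\eta^0_jh)$ with $h\in H$ fixes the noise and turns
$U_k$ into $U_kh$. Hence $((\xi_j),U_kh)\dist((\xi_j),U_k)$ by {\bf (E3)}.
Averaging over $h$ shows that $U_k$ has law $\omega_H$ and is independent of
the noise. So $\sigma(U_k)$, $\cF^\xi_0$ and $\cF^\eta_{-\infty}$ are
independent.

The variable $\phi_k$ is $\cF^\xi_k$-measurable, $U_k$ and $V$ are
$\cF^\eta_k$-measurable, and $\cF^\eta_k=\sigma(\eta_k)\vee\cF^\xi_k$ a.s.\ by
\eqref{eq:iter}. With $\eta_k=\phi_kU_kV$, this gives the first identity in
\eqref{eq:compl}. Finally, for $A\in\cF^\eta_{-\infty}$ the pair $(1_A,V)$ is
independent of $(U_0,(\xi_j))$, whence
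\[
1_A=E[1_A\mid V,U_0,(\xi_j)]=E[1_A\mid V]\quad\text{a.s.}
\]
This is the second identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AUY}
J.~Akahori, C.~Uenishi and K.~Yano.
Stochastic equations on compact groups in discrete negative time.
{\em Probab. Theory Related Fields} 140 (2008), 569--593.

\bibitem{Csi}
I.~Csisz\'ar.
On infinite products of random elements and infinite convolutions of
probability distributions on locally compact groups.
{\em Z. Wahrsch. Verw. Gebiete} 5 (1966), 279--295.
Theorems 3.1 and 3.2 are cited as quoted in \cite{HY}.

\bibitem{D}
E.~B.~Dynkin.
The initial and final behaviour of trajectories of Markov processes.
{\em Russian Math. Surveys} 26 (1971), no.~4, 165--185.

\bibitem{EG}
S.~N.~Evans and T.~Gordeeva.
Stochastic equations on projective systems of groups.
arXiv:1106.2837.

\bibitem{HY}
T.~Hirayama and K.~Yano.
Extremal solutions for stochastic equations indexed by negative integers and
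taking values in compact groups.
{\em Stochastic Process. Appl.} 120 (2010), 1404--1423.
Statement numbers refer to arXiv:0907.2587.

\bibitem{K}
B.~M.~Kloss.
Probability distributions on bicompact topological groups.
{\em Theory Probab. Appl.} 4 (1959), 237--270.

\bibitem{T}
A.~Tortrat.
Lois de probabilit\'e sur un espace topologique compl\`etement r\'egulier et
produits infinis \`a termes ind\'ependants dans un groupe topologique.
{\em Ann. Inst. H. Poincar\'e Sect. B} 1 (1965), 217--237.

\bibitem{Ts}
B.~S.~Tsirelson.
An example of a stochastic differential equation having no strong solution.
{\em Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem{VM}
A.~Vershik and A.~Malyutin.
Phase transition in the exit boundary problem for random walks on groups.
arXiv:1504.06710.

\bibitem{YY}
K.~Yano and M.~Yor.
Around Tsirelson's equation, or: The evolution process may not explain
everything.
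{\em Probab. Surveys} 12 (2015), 1--12.

\bibitem{Y}
M.~Yor.
Tsirel'son's equation in discrete time.
{\em Probab. Theory Related Fields} 91 (1992), 135--152.

\end{thebibliography}
\end{document}
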